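\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lem}[Theorem]{Lemma}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\title{Trellis complexity and treewidth of primitive BCH codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The state complexity of an $[n,k]$ linear code is at most $\min\{k,n-k\}$ by the Wolf bound, and a good order of the coordinates can make it much smaller. We show that this does not happen for primitive narrow-sense BCH codes over a fixed field. For every designed distance, both the state complexity in the best order and the treewidth are within a constant factor of the Wolf bound. If the designed distance is $o(n)$, both are at least $(1-o(1))k(n-k)/n$. Hence they meet the Wolf bound asymptotically when the rate tends to $0$ or $1$. At fixed rate they are linear in $n$, whereas the bound from the minimum distance has order $n/\log n$. In characteristic two and at fixed rate, our estimate is asymptotically exact for the central section of the trellis.
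\end{abstract}

\section{Introduction}
Let $\C$ be a $q$-ary $[n,k]$ linear code. For a set $Y$ of coordinates, let $d(Y)$ be the dimension of the subcode of words that vanish outside $Y$, and put
$$
s(Y)=k-d(Y)-d(Y^c).
$$
If the coordinates are ordered so that $Y$ is an initial segment, then the minimal trellis of $\C$ has $q^{s(Y)}$ states at depth $|Y|$ (see \cite{Forney94,Vardy}). The {\it state complexity} $s(\C)$ is the minimum, over all orders, of the largest $s(Y)$ with $Y$ an initial segment. It governs the cost of maximum-likelihood decoding by the Viterbi algorithm.

Trellises can be replaced by arbitrary cycle-free realizations \cite{Forney03,Kashyap09}. Take a cubic tree whose leaves are the coordinates. Each internal node splits the coordinates into three sets $Y_1,Y_2,Y_3$, and its constraint code has dimension
\begin{equation}\label{node}
k-d(Y_1)-d(Y_2)-d(Y_3).
\end{equation}
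The {\it treewidth} $\kappa(\C)$ is the minimum, over all such trees, of the largest value of (\ref{node}). One has
\begin{equation}\label{wolf}
\kappa(\C)-1\leq s(\C)\leq\min\{k,n-k\},
\end{equation}
where the second inequality is the {\it Wolf bound} \cite{Wolf}.

Computing $s(\C)$ is NP-hard \cite{Kashyap08}, and few families are understood. For Reed--Muller codes, Kasami {\it et al.} \cite{KTFL} found an optimal order, and Berger and Be'ery \cite{BB} gave a formula for the state complexity. At rates bounded away from $0$ and $1$ it has order $n/\sqrt{\log n}$, far below the Wolf bound. Kashyap and Thangaraj \cite{KT} determined the treewidth of MDS and Reed--Muller codes, and asked for tools that apply to other algebraic families.

For BCH codes, Vardy and Be'ery \cite{VB} used direct-sum subcodes to construct orders that improve on the Wolf bound. In the other direction, Lafourcade and Vardy \cite{LV} proved that $s(\C)\geq k(d_H-1)/n$, where $d_H$ is the minimum distance. Long binary primitive BCH codes of fixed rate have $d_H$ of order $n/\log n$ \cite{Berlekamp}, so this gives only $s(\C)=\Omega(n/\log n)$. To our knowledge it has remained open whether these codes, like Reed--Muller codes, have trellises with $q^{o(n)}$ states. We show that they do not, and we determine the order of $s(\C)$ and $\kappa(\C)$ for every designed distance.

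Throughout, $q$ is a fixed prime power, $m\geq2$, $N=q^m$ and $n=N-1$. For $2\leq\delta\leq n$, the {\it primitive narrow-sense BCH code} of designed distance $\delta$ is
$$
\B(\delta)=\Big\{c:\F_N^*\to\F_q\ \Big|\ \sum_x c(x)x^a=0\ \hbox{ for }1\leq a<\delta\Big\}.
$$
Its dimension is $k$ and its rate is $R=k/n$. Asymptotic statements refer to sequences of codes with $m\to\infty$. Our results are the following.

\begin{Theorem}\label{main}
Let $\C=\B(\delta)$ with $\delta=o(n)$. Then the following hold.
\begin{itemize}
\item[$(1)$] Uniformly over all partitions of the coordinates into sets $Y_1,Y_2,Y_3$ of size at most $N/2$ (one of which may be empty),
$$
k-d(Y_1)-d(Y_2)-d(Y_3)\geq(1-o(1))\frac{k(n-k)}{n}.
$$
\item[$(2)$] Both $s(\C)$ and $\kappa(\C)$ are at least $(1-o(1))k(n-k)/n$.
\item[$(3)$] If $R\to0$ or $R\to1$, then both are equal to $(1+o(1))\min\{k,n-k\}$.
\end{itemize}
\end{Theorem}

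\begin{Theorem}\label{all}
There is a constant $c_q>0$ such that, for all $m$ and $\delta$, both $s(\B(\delta))$ and $\kappa(\B(\delta))$ are at least $c_q\min\{k,n-k\}$.
\end{Theorem}

\begin{Theorem}\label{even}
Let $q$ be even, and let $\C=\B(\delta)$ have rate tending to $R_0\in(0,1)$. Put $\mu=\min\{R_0,1-R_0\}$. Then the following hold.
\begin{itemize}
\item[$(1)$] The minimum of $s(Y)$ over all sets $Y$ of size $N/2$ is $(R_0(1-R_0)+o(1))n$.
\item[$(2)$] Both $s(\C)/n$ and $\kappa(\C)/n$ lie between $\mu-\mu^2-o(1)$ and $\mu-\mu^2/2+o(1)$.
\end{itemize}
\end{Theorem}

Some comments are in order. Since $k(n-k)/n\geq\frac12\min\{k,n-k\}$, Theorem \ref{main} determines both parameters up to a factor $2+o(1)$. We do not find their exact asymptotic constant at a fixed rate in $(0,1)$. When $\delta$ is proportional to $n$, we obtain only the order of magnitude, by an argument close to that of \cite{LV}. For $\delta\leq n^{1/2-\varepsilon}$, Theorem \ref{main} can also be deduced from the Carlitz--Uchiyama bound on the dual weights. That bound gives no information once $\delta$ is much larger than $\sqrt n$, and we do not use it.

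The proofs rest on the fact that the rank of a set of parity checks, restricted to any set of coordinates, does not change when all the exponents are translated. The defining set of $\B(\delta)$ is a union of $m$ conjugate intervals. A suitable translation moves some of them and almost fixes the others. Averaging over such translations shows that each group of intervals contributes its share of the rank.

Section \ref{prelim} contains the averaging lemma and some estimates for the defining set. Theorems \ref{main} and \ref{all} are proved in Section \ref{lower}, and Theorem \ref{even} in Section \ref{upper}.

\section{Preliminaries}\label{prelim}
For $a\in\Z_n$, let $\theta_i(a)\in\{0,\dots,n-1\}$ be the residue of $q^ia$. The index $i$ may be read modulo $m$. Put
$$
A_i=\{a\in\Z_n\mid 1\leq\theta_i(a)<\delta\},\qquad E_i=A_0\cup\dots\cup A_{i-1},
$$
with $E_i=\emptyset$ for $i\leq0$. The defining set of $\B(\delta)$ is $Z=E_m$, and $|Z|=n-k$. We also define $\ell$, $u$ and $z$ by
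$$
q^{m-\ell-1}<\delta\leq q^{m-\ell},\qquad u=\delta/N,\qquad z=\delta-\lceil\delta/q\rceil .
$$
Thus $z$ is the number of integers in $[\delta/q,\delta)$, and $\delta/3\leq z\leq\delta$. The condition $\delta=o(n)$ means that $\ell\to\infty$.

Fix a set $Y\subseteq\F_N^*$. For $A\subseteq\Z_n$, let $\rho(A)$ be the rank over $\F_N$ of the matrix $(x^a)_{a\in A,\,x\in Y}$, and write $\rho(A\,|\,E)=\rho(A\cup E)-\rho(E)$. The kernel of the matrix for $A=Z$ is stable under the Frobenius map, so it has a basis over $\F_q$. Hence
\begin{equation}\label{dY}
d(Y)=|Y|-\rho(Z).
\end{equation}
We use three elementary properties of $\rho$.
\begin{itemize}
\item[(R1)] $\rho(A+v)=\rho(A)$ for all $v\in\Z_n$, since translation only rescales the columns.
\item[(R2)] For every $i$, the rows $a$ with $\theta_i(a)<|Y|$ form a basis of $\F_N^Y$, since they form a Vandermonde matrix.
\item[(R3)] $\rho(A\,|\,E')\geq\rho(A\,|\,E\cup E')\geq\rho(A\,|\,E)-|E'\setminus E|$, by submodularity.
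\end{itemize}
The next lemma combines (R1) with the rank version of Shearer's inequality \cite{CGFS}.

\begin{lem}\label{average}
Let $A,E,\Omega\subseteq\Z_n$, and let $V$ be a finite nonempty set of integers. Suppose that $|(E+v)\setminus E|\leq e$ for all $v\in V$, and that every element of $\Omega$ lies in $A+v$ for at least $r$ values $v\in V$. Then
$$
\rho(A\,|\,E)\geq\frac{r}{|V|}\,\rho(\Omega\,|\,E)-e .
$$
\end{lem}
\begin{proof}
Choose a set $B\subseteq\Omega$ of $\rho(\Omega\,|\,E)$ rows that are independent modulo the rows of $E$. By (R1) and (R3),
$$
\rho(A\,|\,E)=\rho(A+v\,|\,E+v)\geq\rho(A+v\,|\,E)-e\geq|(A+v)\cap B|-e .
$$
Now average over $v\in V$.
\end{proof}

To estimate the sets $E_i$, identify $\{0,\dots,n\}$ with the strings of $m$ digits in base $q$, most significant digit first. Let $T_j$ be the set of strings whose left rotation by $j$ places has value less than $\delta$. Let $S_i$ be the complement of $T_0\cup\dots\cup T_{i-1}$, and put $\sigma_i=|S_i|/N$, so that $\sigma_0=1$. For $0<a<n$, the rotation of $a$ by $j$ places is $\theta_j(a)$. So for $i\geq1$ reduction modulo $n$ identifies $S_i$ with $\Z_n\setminus E_i$. In particular $\sigma_mN=k$.

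\begin{lem}\label{digits}
Assume that $u\leq1/(10q)$. Then the following hold.
\begin{itemize}
\item[$(1)$] If $0\leq i\leq i+t\leq m$, then $\sigma_{i+t}\geq(1-tu)\sigma_i$ and $\sigma_{i+t}\geq\big(1-(\delta+tz)/N\big)\sigma_i$.
\item[$(2)$] If $0\leq i\leq m$ and $v\geq0$ is an integer, then $|(E_i+v)\setminus E_i|\leq3v\sigma_iq^i$.
\end{itemize}
\end{lem}
\begin{proof}
$(1)$ Raising a digit raises every rotation. Therefore $S_i$ is an increasing event and $T=T_i\cup\dots\cup T_{i+t-1}$ is a decreasing event for independent uniform digits. Harris's inequality \cite{Harris} says that two increasing events are positively correlated, so $\sigma_{i+t}\geq(1-|T|/N)\sigma_i$. Clearly $|T|\leq t\delta$. If a string lies in $T_j\setminus T_{j+1}$, then its $j$th rotation has leading digit $0$ and lies in $[\delta/q,\delta)$. Hence also $|T|\leq\delta+tz$.

$(2)$ Call $a\in S_i$ an {\it entry} of $S_i$ if $a\geq1$ and $a-1\notin S_i$. The number of entries is $|(E_i+1)\setminus E_i|$. By the triangle inequality, it suffices to bound this number by $3\sigma_iq^i$.

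A {\it $j$-cell} is the interval of all strings with prescribed first $j$ digits. For $j<m$, the $j$th rotation is increasing on each $j$-cell. So $T_j$ meets the cell in an initial segment, and this segment omits the last element of the cell. Let $c_j$ be the number of $j$-cells that meet $S_j$. An entry of $S_i$ is, for some $j<i$, the first element outside $T_j$ of a $j$-cell, and that cell meets $S_j$. Thus $S_i$ has at most $\sum_{j<i}c_j$ entries.

For $j\geq3$, a $j$-cell that meets $S_j$ either lies inside $S_{j-3}$ or contains an entry of $S_{j-3}$. Consequently
$$
c_j\leq\sigma_{j-3}q^j+\sum_{j'<j-3}c_{j'} .
$$
By $(1)$ we have $\sigma_{j+1}\geq0.9\,\sigma_j$, so $\sigma_{j-t}q^{j-t}\leq1.8^{-t}\sigma_jq^j$. We claim that $c_j\leq2\sigma_jq^j$. For $j<3$ this follows from $c_j\leq q^j$. For $j\geq3$ it follows by induction, because $0.9^{-3}+2\sum_{t\geq4}1.8^{-t}<2$. The number of entries of $S_i$ is therefore at most $2\sigma_iq^i\sum_{t\geq1}1.8^{-t}<3\sigma_iq^i$.
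\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{all}}\label{lower}
We treat the ranges $\ell\geq\sqrt m$ and $\ell<\sqrt m$ separately. In the first range, the parity checks stay almost independent on every large set of coordinates.

\begin{lem}\label{short}
If $\ell\geq\sqrt m$, then $d(Y)\leq|Y|-(1-o(1))(n-k)$, uniformly over all $Y$ with $|Y|\geq N/5$.
\end{lem}
\begin{proof}
Put $h=\lceil2\log_qm\rceil$. For $i,p\in\Z_m$, let $f=f(i,p)\in\{1,\dots,m\}$ be congruent to $p-i$ modulo $m$. Say that $i$ is {\it inner} for $p$ if $h\leq f\leq\ell$, and {\it outer} for $p$ if $f\geq\ell+2h$. For each $p$, at most $3h$ indices are neither inner nor outer.

For large $m$ we have $\ell-h\geq\sqrt m/2$. So we can choose $p_1,\dots,p_M$ with $M\leq3\sqrt m$ such that every $i$ is inner for some $p_j$. Let $I$ be the set of indices that are inner or outer for every $p_j$. Then $|I|\geq m-3hM=(1-o(1))m$. For $0\leq j\leq M$, let $X_j$ be the union of the sets $A_i$ over those $i\in I$ that are outer for all of $p_1,\dots,p_j$. Thus $X_0=\bigcup_{i\in I}A_i$ and $X_M=\emptyset$. Put $U_j=X_{j-1}\setminus X_j$.

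Fix $j\geq1$. Write $p=p_j$, and let $v$ be the residue of $q^{-p}$ modulo $n$, so that $\theta_i(v)=q^{m-f(i,p)}$. Every $a\in U_j$ lies in some $A_i$ with $i$ inner for $p$. Hence
$$
\theta_{p-h}(a)=q^{f-h}\theta_i(a)<q^{f-h}\delta\leq q^{m-h}=\theta_{p-h}(v).
$$
The translates $U_j+bv$ with $0\leq b<m$ are therefore disjoint. On their union $\Omega$ we have $\theta_{p-h}<mq^{m-h}\leq N/m\leq|Y|$. By (R2), $\rho(\Omega)=m|U_j|$, and so
$$
\rho(\Omega\,|\,X_j)\geq m|U_j|-|Z| .
$$
If $i$ is outer for $p$ and $0\leq b<m$, then
$$
|(A_i+bv)\setminus A_i|\leq b\,\theta_i(v)\leq mq^{m-\ell-2h}\leq q\delta/m^3 .
$$
So Lemma \ref{average} applies with $E=X_j$, $r=1$ and $e=q\delta/m^2$. It gives
$$
\rho(U_j\,|\,X_j)\geq|U_j|-|Z|/m-q\delta/m^2 .
$$
We sum over $j$ and use $|Z|\geq\delta-1\geq\delta/2$ to obtain $\rho(Z)\geq\rho(X_0)\geq|X_0|-o(|Z|)$.

Finally, if $a\in A_i$, then $q^ta\in A_{i-t}$. So for each $a\in Z$, at least $|I|$ of the $m$ values of $t\in\Z_m$ satisfy $q^ta\in X_0$. Multiplication by $q^t$ permutes $Z$, whence $m|X_0|\geq|I||Z|$. Thus $\rho(Z)\geq(1-o(1))|Z|$, and (\ref{dY}) completes the proof.
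\end{proof}

In the second range the dimension $k$ may be a tiny fraction of $n$. We therefore add the parity checks in groups, and measure all errors relative to the current density $\sigma_i$. For the next two lemmas, assume that $\ell\to\infty$ and $\ell<\sqrt m$, and put
$$
t=\lfloor\ell/2\rfloor,\qquad\beta=tz/N,\qquad D_i=|Y|-\rho(E_i).
$$
Note that $\beta\leq\ell u\leq\ell q^{-\ell}=o(1)$.

\begin{lem}\label{step}
Let $y\in\{1/2,1\}$. Uniformly for $|Y|\leq yN$ and $0\leq i\leq m-2\ell$,
$$
D_{i+t}\leq\big(1-(1-o(1))\beta/y\big)D_i+o(\beta)\,\sigma_iN .
$$
\end{lem}
\begin{proof}
Let
$$
G=\bigcup_{j=0}^{t-1}\{a\in\Z_n\mid\delta/q\leq\theta_{i+j}(a)<\delta\}\subseteq E_{i+t}.
$$
On the $j$th set in this union, $\theta_{i+t}$ takes values in $[q^{t-j-1}\delta,q^{t-j}\delta)$. Hence $|G|=tz$ and $\theta_{i+t}(G)\subseteq[0,q^t\delta)$. Since $D_{i+t}\leq D_i-\rho(G\,|\,E_i)$, we need a lower bound for $\rho(G\,|\,E_i)$. We obtain it in three steps.

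Step 1: short translations. Put $K=\lfloor\sqrt\ell\rfloor$ and $v=\lceil\delta/q^i\rceil$. As $q^i\leq\delta$, we have $\delta\leq q^iv\leq2\delta$. The translates $G+bv$ with $0\leq b<K$ are thus disjoint, and their union $F$ satisfies
$$
|F|=Ktz,\qquad\theta_{i+t}(F)\subseteq[0,w),\qquad\hbox{where }w=2Kq^t\delta=o(N).
$$
By Lemma \ref{digits}$(2)$, we have $|(E_i+bv)\setminus E_i|\leq6K\delta\sigma_i$ for these $b$. Lemma \ref{average} gives
\begin{equation}\label{s1}
\rho(G\,|\,E_i)\geq\rho(F\,|\,E_i)/K-6K\delta\sigma_i .
\end{equation}

Step 2: removal of the nearest conjugates. Put $i'=\max\{i-\ell,0\}$ and $E'=E_{i'}$. By Lemma \ref{digits}$(1)$, for large $m$ we have $\sigma_{i'}\leq2\sigma_i$ and
$$
|E_i\setminus E'|\leq(\sigma_{i'}-\sigma_i)N\leq2\ell\delta\sigma_i .
$$
Hence (R3) gives
\begin{equation}\label{s2}
\rho(F\,|\,E_i)\geq\rho(F\,|\,E')-2\ell\delta\sigma_i .
\end{equation}

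Step 3: long translations. Let $\Omega=\{a\mid\theta_{i+t}(a)<yN\}$. By (R2), $\rho(\Omega)=|Y|$, and so $\rho(\Omega\,|\,E')\geq D_i$. Let $V$ be the set of integers $b\in[0,q^{m-i})$ such that $q^{i+t}b$ is congruent modulo $n$ to an integer in $(-w,yN)$. If $a\in\Omega$, $0\leq b<q^{m-i}$ and $a-b\in F$, then $b\in V$. For $b\in V$ we have
$$
|(E'+b)\setminus E'|\leq6\sigma_iq^{m-\ell}\leq6q\delta\sigma_i .
$$
This is trivial if $i\leq\ell$, and it follows from Lemma \ref{digits}$(2)$ otherwise.

We now count translations. The points $q^ib$ with $0\leq b<q^{m-i}$ go once around $\Z_n$, with gaps $q^i$ except for one gap $q^i-1$. So a cyclic interval of $L$ residues contains $L/q^i$ of them, up to an error of at most $1$. Also, the preimage of a cyclic interval under multiplication by $q^j$ has the same size and consists of at most $q^j$ cyclic intervals. It follows that
$$
|V|\leq(yN+w+1)/q^i+q^t .
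$$
It follows likewise that $\theta_i(F)$ is a disjoint union of at most $Kq^t$ cyclic intervals. Hence every $a\in\Omega$ lies in $F+b$ for at least
$$
r=Ktz/q^i-Kq^t
$$
values $b\in V$. Since $q^{i+t}\leq q^{m-2\ell+t}=o(\delta)$, we get $r/|V|\geq(1-o(1))K\beta/y$. Lemma \ref{average} now gives
\begin{equation}\label{s3}
\rho(F\,|\,E')\geq(1-o(1))(K\beta/y)D_i-6q\delta\sigma_i .
\end{equation}

Combining (\ref{s1}), (\ref{s2}) and (\ref{s3}), we find that
$$
\rho(G\,|\,E_i)\geq(1-o(1))(\beta/y)D_i-\Big(6K+\frac{2\ell+6q}{K}\Big)\delta\sigma_i .
$$
The last term is $O(\sqrt\ell\,z\sigma_i)=o(\beta)\sigma_iN$, as required.
\end{proof}

\begin{lem}\label{long}
Put $\lambda=mz/N$ and $\Lambda=\min\{1,\lambda\}$. Then the following hold.
\begin{itemize}
\item[$(1)$] $e^{-(1+o(1))\lambda}\leq k/N\leq e^{-(1-o(1))\lambda}$.
\item[$(2)$] Uniformly for $|Y|\leq N/2$, we have $d(Y)\leq k\big(e^{-\lambda}|Y|/N+o(\Lambda)\big)$.
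\end{itemize}
\end{lem}
\begin{proof}
Let $J=\lfloor(m-2\ell)/t\rfloor$. Then $m-Jt\leq3\ell$ and $J\beta=(1-o(1))\lambda$. Moreover $\ell u=o(\Lambda)$, because $\ell u=o(1)$ and $\ell u\leq3\ell\lambda/m$. By Lemma \ref{digits}$(1)$,
\begin{equation}\label{density}
\sigma_{(j+1)t}\geq\big(1-(1+o(1))\beta\big)\sigma_{jt}\quad(0\leq j<J),\qquad k\geq(1-o(\Lambda))\sigma_{Jt}N .
\end{equation}
This proves the lower bound in $(1)$.

For the upper bound, take $Y=\F_N^*$ and $y=1$ in Lemma \ref{step}. All rows are now independent, so $D_i=n-|E_i|\geq\sigma_iN/2$. The lemma gives $D_{i+t}\leq(1-(1-o(1))\beta)D_i$. Hence $k\leq D_{Jt}\leq Ne^{-(1-o(1))\lambda}$.

To prove $(2)$, take $y=1/2$ and put $x_j=D_{jt}/(\sigma_{jt}N)$, so that $x_0=|Y|/N$. By Lemma \ref{step} and (\ref{density}), there is an $\varepsilon=o(1)$, independent of $j$ and $Y$, such that
$$
x_{j+1}\leq\big(1-(1-\varepsilon)\beta\big)x_j+\varepsilon\beta .
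$$
Iterating this, we obtain
$$
x_J\leq x_0e^{-(1-\varepsilon)J\beta}+\varepsilon\min\{J\beta,2\}\leq x_0e^{-\lambda}+o(\Lambda).
$$
Since $d(Y)\leq D_{Jt}=x_J\sigma_{Jt}N$, the second inequality of (\ref{density}) gives $(2)$.
\end{proof}

For binary codes of fixed rate, part $(1)$ recovers the relation between rate and designed distance found by Berlekamp \cite{Berlekamp}.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
$(1)$ By splitting the sequence of codes into two subsequences, we may assume that one of the following cases holds throughout.

Case 1: $\ell\geq\sqrt m$. The two largest parts have size at least $(n-N/2)/2\geq N/5$. Apply Lemma \ref{short} to them, and use $d(Y)\leq|Y|$ for the third part. This gives
$$
k-\sum_jd(Y_j)\geq k-n+2(1-o(1))(n-k)=(1-o(1))(n-k),
$$
which is at least the required bound.

Case 2: $\ell<\sqrt m$. By Lemma \ref{long}$(2)$ and the inequality $1-e^{-\lambda}\geq\Lambda/2$,
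$$
k-\sum_jd(Y_j)\geq k\big(1-e^{-\lambda}-o(\Lambda)\big)=(1-o(1))\,k\,(1-e^{-\lambda}).
$$
By Lemma \ref{long}$(1)$, we have $(n-k)/n\leq1-k/N\leq(1+o(1))(1-e^{-\lambda})$. This proves $(1)$.

$(2)$ In any order, the initial segment of length $\lfloor n/2\rfloor$ and its complement both have size at most $N/2$. Every cubic tree with $n$ leaves has an internal node whose three parts have size at most $n/2$ (see \cite{KT}). So both bounds follow from $(1)$.

$(3)$ Here $k(n-k)/n=(1-o(1))\min\{k,n-k\}$. This quantity tends to infinity. Indeed $Z$ contains the $m$ powers of $q$, and for large $m$ the set $S_m$ contains the $m$ strings with one digit $q-2$ and all other digits $q-1$. The claim now follows from $(2)$ and (\ref{wolf}).
\qed

\begin{Example}\rm
Take $q=2$ and let the rate tend to $1/2$. The bound of \cite{LV} gives $s(\C)\geq(\ln2+o(1))\,n/\log_2n$. Theorem \ref{main} shows that every trellis of $\C$, in every order, has at least $2^{(1/4-o(1))n}$ states at its central depth.
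\end{Example}

\begin{Example}\label{extremes}\rm
For $\delta=\lfloor n^{3/4}\rfloor$ we have $n-k\leq m\delta=o(n)$, so $s(\C)$ and $\kappa(\C)$ are both $(1+o(1))(n-k)$. For $\delta=\lfloor n/\sqrt m\rfloor$ we have $\lambda\to\infty$. Then $R\to0$ by Lemma \ref{long}$(1)$, and both parameters are $(1+o(1))k$.
\end{Example}

\noindent{\bf Proof of Theorem \ref{all}.}
Any $k$ cyclically consecutive coordinates of the cyclic code $\C=\B(\delta)$ form an information set $I$, and $d(Y)\leq|Y\cap I|$. Averaging over the $n$ choices of $I$ gives $d(Y)\leq k|Y|/n$. If $|Y|<\delta$, then $d(Y)=0$ by the BCH bound. Hence
$$
s(Y)\geq k|Y|/n\qquad\hbox{whenever }|Y|<\delta .
$$
Every order has an initial segment of size $\delta-1$. Every cubic tree has an edge that cuts off a set $Y$ of leaves with $(\delta-1)/2<|Y|\leq\delta-1$. To find it, root the tree at a leaf and descend into the larger subtree until at most $\delta-1$ leaves remain. Since $d$ is superadditive on disjoint sets, the value (\ref{node}) at an internal endpoint of this edge is at least $s(Y)$. Therefore
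\begin{equation}\label{linear}
\min\{s(\C),\kappa(\C)\}\geq\frac{k(\delta-1)}{2n}>0 .
\end{equation}

Suppose that no constant $c_q$ exists. Then the ratio of $\min\{s(\C),\kappa(\C)\}$ to $\min\{k,n-k\}$ tends to $0$ along some sequence of codes. By (\ref{linear}), we have $m\to\infty$ and $\delta=o(n)$ along this sequence. This contradicts Theorem \ref{main}$(2)$.
\qed

\section{Proof of Theorem \ref{even}}\label{upper}
The upper bounds come from subcodes supported on the two cosets of an additive subgroup of index two. Such direct-sum subcodes were used in \cite{VB}. We give a short construction that yields their asymptotic dimension.

\medskip
\noindent{\bf Proof of Theorem \ref{even}.}
The codes $\B(\delta)$ are nested. Since $R_0>0$, Example \ref{extremes} shows that $\delta\leq n/\sqrt m$ for large $m$, so $\ell\to\infty$. Since $R_0<1$ and $n-k\leq m\delta$, we also have $\ell<\sqrt m$ for large $m$. Lemma \ref{long}$(1)$ now gives $\lambda\to\ln(1/R_0)$. Applying the same lemma with $2\delta$ in place of $\delta$, we obtain
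\begin{equation}\label{double}
\dim\B(2\delta)=(R_0^2+o(1))n .
\end{equation}

Let $\widehat\B(\delta)$ be the space of functions $c:\F_N\to\F_q$ such that $\sum_xc(x)P(x)=0$ for all $P\in\F_N[X]$ of degree less than $\delta$. This space is invariant under translations of $\F_N$. Deleting the coordinate $0$ maps it isomorphically onto $\B(\delta)$.

Put $\varphi(x)=x^2+x$ and $H=\varphi(\F_N)$, an additive subgroup of index two. Let $\tau$ be translation by $1$, acting on $\widehat\B(2\delta)$. In characteristic two, $(\tau-1)^2=0$. So the kernel of $\tau-1$ has dimension at least $\frac12\dim\B(2\delta)$. An element of this kernel has the form $c=g\circ\varphi$ for a unique function $g:H\to\F_q$. For $0\leq a<\delta$, the polynomial $X\varphi(X)^a$ has degree less than $2\delta$. The two points $x$ and $x+1$ of a fibre of $\varphi$ have sum $1$, so
$$
0=\sum_{x\in\F_N}c(x)\,x\,\varphi(x)^a=\sum_{\xi\in H}g(\xi)\,\xi^a .
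$$
Thus $g$, extended by zero, lies in $\widehat\B(\delta)$. By translation we obtain a subcode of the same dimension on the other coset of $H$. With $Y_1=H\setminus\{0\}$ and $Y_2=\F_N\setminus H$, we conclude from (\ref{double}) that
\begin{equation}\label{halves}
d(Y_j)\geq(R_0^2/2-o(1))n\qquad(j=1,2).
\end{equation}

$(1)$ The set $Y_2$ has size $N/2$, and (\ref{halves}) gives $s(Y_2)\leq(R_0-R_0^2+o(1))n$. The matching lower bound is Theorem \ref{main}$(1)$.

$(2)$ The lower bounds are Theorem \ref{main}$(2)$, since $R_0(1-R_0)=\mu-\mu^2$. For the upper bounds, order the coordinates with $Y_1$ first. At each depth, one side $Y$ of the cut is contained in some $Y_j$, and the other side contains $Y_{3-j}$. By (\ref{halves}),
$$
s(Y)\leq k-d(Y_{3-j})\leq\big(R_0-R_0^2/2+o(1)\big)n .
$$
Next, $d(Y^c)\geq|Y^c|-(n-k)$, and $|Y|-d(Y)$ is a nondecreasing function of the set $Y$. Therefore
$$
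s(Y)\leq|Y|-d(Y)\leq|Y_j|-d(Y_j)\leq\big((1-R_0)-(1-R_0)^2/2+o(1)\big)n .
$$
The smaller of these two bounds is $(\mu-\mu^2/2+o(1))n$. This bounds $s(\C)$, and by (\ref{wolf}) it also bounds $\kappa(\C)$.
\qed

\end{document}
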